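# One clause is enough: optimal representations of recursive trees by normal logic programs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cenzer, Marek and Remmel represent the paths through any recursive tree as the stable models of a finite normal program, in a way that reflects the branching of the tree. We find the smallest programs for which this is possible. The paths can be represented by a single clause with two body literals, and one literal does not suffice. Their full theorem, with three further equivalences, holds for one fixed clause together with one fact. This is optimal in the number of clauses, of positive literals and of negative literals.

## 1. Known and new results

Write $\mathcal A\cong\mathcal B$ if there is a bijection between $\mathcal A$ and $\mathcal B$ computed in both directions by oracle Turing machines. This is the "effective one-to-one degree preserving correspondence" of [1]. Write $[T]$ for the set of infinite paths through a tree $T\subseteq\omega^{<\omega}$, and $\mathrm{Stab}(P)$ for the set of stable models of $P$. The other terms are recalled in Section 2.

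### Known results

Marek, Nerode and Remmel [2] proved that, up to $\cong$, the classes $\mathrm{Stab}(P)$ of finite normal programs are exactly the classes $[T]$ of recursive trees. In particular, from $P$ one can compute a primitive recursive tree $T_P$ with $[T_P]\cong\mathrm{Stab}(P)$ [1, Theorem 1.2(1)]. The most refined form of the other direction that I know is the following.

**Theorem (Cenzer–Marek–Remmel [1, Theorem 1.1]).** From a recursive tree $T$ one can compute a finite normal program $P_T$ such that:

- $\mathrm{Stab}(P_T)\cong[T]$;
- $T$ is bounded iff $P_T$ has the finite support (FS) property;
- $T$ is recursively bounded iff $P_T$ has the recursive FS property;
- $T$ is decidable and recursively bounded iff $P_T$ is decidable and has the recursive FS property.

That program consists of seven clauses on top of three Horn programs, one of which computes $T$.

Small Horn programs have been studied: one fact, one binary clause and a goal already have the power of Turing machines [4, 5]. But a Horn program has just one stable model. Existence of kernels in recursive digraphs, or of stable extensions in argumentation frameworks, is $\Sigma^1_1$-complete, and it is $\Pi^0_1$-complete in the computably finitary case [6, 7]. Those results correspond to infinite ground programs. The consistency problem for finite programs was revisited in [8]. To my knowledge, none of the optimal bounds below was known.

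### New results

Our programs use one unary predicate $p$, one binary function symbol and one constant. A variable of a clause is *local* if it does not occur in the head. A term is *linear* if no variable occurs in it twice.

**Theorem 1.** From a recursive tree $T$ one can compute a single clause
$$C_T:\qquad p(t)\leftarrow\neg p(u),\ \neg p(v)$$
with $\mathrm{Stab}(C_T)\cong[T]$. The head is linear, and there is one local variable, which occurs once. If a recursive bound for $T$ is also given, no local variable is needed. In each of the two cases, the clauses for different trees differ only in one numeral.

**Theorem 2.** Let $C$ be a single clause that has a positive body literal, or has at most one negative body literal. The number of stable models of $C$ is $0$, or $2^k$ with $k\in\omega$, or $2^{\aleph_0}$. If there is a stable model, there is a recursive one. Whether there is one is decidable.

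So one negative literal cannot represent even a tree with exactly three paths.

**Corollary 3.** Every finite normal program $P$ can be effectively converted into a single clause $C$ with $\mathrm{Stab}(C)\cong\mathrm{Stab}(P)$. Single clauses without positive body literals fall into three cases.

| Body | Classes represented, up to $\cong$ | Existence of a stable model |
|---|---|---|
| at most one literal | restricted as in Theorem 2 | decidable |
| two or more literals, no local variables | exactly the $[T]$ with $T$ recursive and recursively bounded | $\Pi^0_1$-complete |
| two or more literals, local variables allowed | exactly the $[T]$ with $T$ recursive | $\Sigma^1_1$-complete |

*Proof.* For the first assertion, apply Theorem 1 to $T_P$. The first row is Theorem 2. In the second row, stability imposes on each atom a computable condition involving finitely many atoms. So the stable models form a $\Pi^0_1$ subset of Cantor space, uniformly in the clause. The rest follows from Theorem 1, the map $P\mapsto T_P$, and the standard completeness of $[T]\ne\emptyset$ for binary and for arbitrary trees. ∎

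Hence, for every $\cong$-invariant property of $\mathrm{Stab}(P)$, the index set over single clauses is many-one equivalent to the index set over all finite programs.

The next theorem contains the whole Cenzer–Marek–Remmel theorem.

**Theorem 4.** Let $U$ be the fixed clause
$$p(Y)\leftarrow p(\langle 0,X,N,Y,L\rangle),\ p(X),\ \neg p(N).$$
From a recursive tree $T$ one can compute a program $P_T$, consisting of $U$ and one fact, such that:

1. $\mathrm{Stab}(P_T)\cong[T]$;
2. $T$ is bounded iff $P_T$ has FS;
3. $T$ is recursively bounded iff $P_T$ has recursive FS;
4. $T$ is almost always bounded iff $P_T$ has almost always FS;
5. $T$ is almost always recursively bounded iff $P_T$ has almost always recursive FS;
6. $T$ is decidable iff $P_T$ is decidable.

Parts 4 and 5 have no counterpart in [1, Theorem 1.1], and part 6 removes the boundedness condition from its last assertion.

**Theorem 5.** Theorem 4 is optimal in the following senses.

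- (a) For some recursive tree, no single clause satisfies parts 2 and 3.
- (b) No effective translation satisfying part 2 always produces programs with at most one positive body literal in total, however many clauses it uses.
- (c) Part 1 cannot be achieved without negative literals.

Storing a rule table inside a term is the meta-interpreter idea used for Horn programs in [5]. The clause $U$ is a guarded modus ponens. Translations between Boolean equations and kernels are also standard; see [6].

## 2. Conventions

**Terms.** The constant is $0$, and the binary function is written $x\cdot y$. Put
$$sx=0\cdot x,\qquad \bar n=s^n0,\qquad \langle t_1,\dots,t_n\rangle=t_1\cdot(t_2\cdot(\cdots(t_n\cdot0))).$$
Let $H\neq\emptyset$ be the set of ground terms. All proofs work whether $H$ is built from the program's own symbols or from a larger recursive signature. Write $\mathrm{Inst}(t)$ for the set of ground instances of $t$. Auxiliary predicates are numbered $R_1,R_2,\dots$, and the *code* of an atom $R_i(t_1,\dots,t_n)$ is the term $\langle\bar i,t_1,\dots,t_n\rangle$.

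**Supports.** A *derivation* of a ground atom $a$ consists of a ground clause instance with head $a$ and derivations of its positive body atoms. Derivations are finite. The *support* of a derivation is the set of atoms negated in it. A set $M$ is stable iff it consists exactly of the atoms having a support disjoint from $M$.

A program has *FS* if every atom has finitely many inclusion-minimal supports. It has *recursive FS* if the complete finite list of these can be computed from the atom. The *almost always* versions allow finitely many exceptional atoms.

In [1], derivations are written as sequences, called proof schemes. A scheme is minimal if its set of clauses is minimal for its conclusion. Every derivation can be listed as a scheme, and every scheme contains the clauses of a derivation of its conclusion. So the support of a minimal scheme is a support in our sense, and every support contains that of a minimal scheme. The definitions of the FS properties therefore agree.

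The *$b$-record* of $M$ lists each $a\in M$ with Gödel number $\#a\le b$, together with the least minimal scheme for $a$ whose support avoids $M$. A program is *decidable* if one can decide whether a given finite list of atoms and schemes is the $b$-record of a stable model, where $b$ is the largest number of a listed atom.

A set $M$ is a *supported model* if it consists exactly of the heads of ground instances whose bodies are true in $M$. Without positive body literals, supported and stable models coincide.

**Trees.** A tree is *bounded* if each node has finitely many children. It is *recursively bounded* if, for some recursive $g$, $\sigma i\in T$ implies $i\le g(\sigma)$. The *almost always* versions allow finitely many exceptional $\sigma$. A recursive tree is *decidable* if the set $\mathrm{Ext}(T)$ of nodes lying on infinite paths is recursive.

**Kernels.** A *kernel* of a digraph is a set $K$ such that a vertex lies in $K$ iff it has no successor in $K$.

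**Register machines** [9]. Let $\mathbf R$ be a tuple of distinct variables, one for each register. An increment instruction gives a transition
$$(i,\mathbf R)\vdash(j,\mathbf R[R_a:=sR_a]).$$
A test-and-decrement instruction gives two transitions
$$(i,\mathbf R[R_a:=0])\vdash(j,\mathbf R[R_a:=0]),\qquad(i,\mathbf R[R_a:=sR_a])\vdash(k,\mathbf R).$$
An oracle instruction branches on whether the content of a register belongs to the oracle. Machines start at instruction $0$ and halt at the instruction $\mathrm{stop}$.

## 3. Proof of Theorem 1

Finitely many rules $l_j\to r_j$ between terms define a digraph on $H$, whose edges are the ground instances $l_j\theta\to r_j\theta$. An *extra variable* of a rule occurs in $r_j$ but not in $l_j$. Call the system *tame* if:

- every $l_j$ is linear;
- at most one rule has an extra variable;
- such a rule has only one extra variable $Y$, occurring once, and its left side shares no ground instance with another left side.

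The following lemma is the main step. It must control every ground atom, since unintended atoms could otherwise destroy models or create additional ones.

**Lemma 6.** From a tame system one can compute a clause $p(t)\leftarrow\neg p(u),\neg p(v)$, with $t$ linear, whose class of stable models is $\cong$ to the class of kernels. Its only local variable is $Y$, if present, and $Y$ occurs once.

*Proof.* **The clause.** Rename the $m$ rules so that they have disjoint variables. Put $\Lambda=\langle l_1,\dots,l_m\rangle$. Let $d$ be $\Lambda$ with every variable replaced by $0$, and let $d_j[x]$ be $d$ with its $j$th component replaced by $x$. For $0\le i\le2m$, let $e_i$ be the tuple with positions $0,\dots,2m$ that has $0$ at position $i$ and $\bar1$ elsewhere.

Using fresh variables, put
$$\Sigma=\langle\langle F_0,\dots,F_{2m}\rangle,X,W,\Lambda\rangle.$$
A *state* is a ground instance of $\Sigma$. Define
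$$\alpha(x)=\langle e_0,x,d,d\rangle,\qquad\beta_j(w)=\langle e_j,0,w,d\rangle,\qquad\gamma_j(w)=\langle e_{m+j},0,d,w\rangle.$$
For ground arguments, $\alpha(x)$ and $\beta_j(w)$ are always states, and $\gamma_j(w)$ is a state iff $w\in\mathrm{Inst}(\Lambda)$.

Let $g_1,\dots,g_{3m}$ list the terms
$$F_0\cdot\beta_j(d_j[X]),\qquad F_j\cdot\gamma_j(W),\qquad F_{m+j}\cdot\alpha(r_j)\qquad(1\le j\le m).$$
Put $\delta=\bar1\cdot\alpha(0)$ and $\Theta=\langle g_1,\delta,g_2,\delta,\dots,\delta,g_{3m}\rangle$. The clause is
$$p\bigl(0\cdot((A\cdot\Sigma)\cdot L)\bigr)\leftarrow\neg p(A\cdot\Theta),\ \neg p(0\cdot L),$$
where $A,L$ are fresh variables. It has the stated syntactic form.

**Its stable models.** A stable model has the form $\{p(0\cdot\ell):V(\ell)\}$ for a predicate $V$ on $H$. A state $S$ fixes all variables of $\Theta$ except $Y$. Write $\Theta_S(y)$ for the resulting term with $Y=y$, and define a predicate $E$ on states by
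$$E(S)\iff\forall y\in H\ \ V(\Theta_S(y)).\tag{1}$$
Stability says exactly that
$$V(\ell)\iff \ell=(a\cdot S)\cdot\ell'\text{ with $S$ a state},\quad(a=0\Rightarrow\neg E(S)),\quad\text{and }\neg V(\ell').\tag{2}$$

For any predicate $E$ on states, recursion on $\ell$ gives a unique solution $V_E$ of (2), uniformly computable from $E$. Thus stable models correspond bijectively to the predicates $E$ for which (1) holds with $V=V_E$.

By (2), $V_E(0)$ is false and $V_E(\delta\cdot\ell)\iff\neg V_E(\ell)$. By induction on $n$, it follows that
$$V_E(\langle a_1\cdot S_1,\delta,\dots,\delta,a_n\cdot S_n\rangle)$$
holds iff each $S_i$ is a state and satisfies $a_i=0\Rightarrow\neg E(S_i)$.

Put $K=\{x:E(\alpha(x))\}$. Let $N_j(w)$ say that some ground substitution $\theta$ has $\Lambda\theta=w$ and $r_j\theta\in K$. For a state $S=\langle\langle f_0,\dots,f_{2m}\rangle,x,w,\lambda\rangle$, condition (1) now says that $E(S)$ holds iff $w\in\mathrm{Inst}(\Lambda)$ and, for every $j$,
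$$f_0=0\Rightarrow\neg E(\beta_j(d_j[x])),\qquad f_j=0\Rightarrow\neg E(\gamma_j(w)),\qquad f_{m+j}=0\Rightarrow\neg N_j(\lambda).\tag{3}$$

Apply this successively to states of the forms $\gamma_j,\beta_j,\alpha$. We obtain
$$E(\gamma_j(\lambda))\iff\neg N_j(\lambda),\qquad E(\beta_j(w))\iff N_j(w),\tag{4}$$
$$x\in K\iff\neg N_j(d_j[x])\text{ for all }j.\tag{5}$$
Here $N_j(d_j[x])$ says that rule $j$ gives $x$ a successor in $K$. So (5) says that $K$ is a kernel.

Substituting (4) into (3) shows that $K$ determines $E$. Namely, $E(S)$ holds iff $w\in\mathrm{Inst}(\Lambda)$ and, for every $j$,
$$f_0=0\Rightarrow\neg N_j(d_j[x]),\qquad f_j=0\Rightarrow N_j(w),\qquad f_{m+j}=0\Rightarrow\neg N_j(\lambda).\tag{6}$$

Conversely, given a kernel $K$, define $N_j$ from $K$ and then $E$ by (6). By (5), $E(\alpha(x))\iff x\in K$. Also (4) holds, so (6) turns back into (3). Thus kernels and stable models correspond bijectively.

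**Effectiveness.** We have $x\in K\iff\neg V(\langle0\cdot\alpha(x)\rangle)$. In the other direction it suffices to compute $N_j$ from $K$. If rule $j$ has no extra variable, this takes one matching and one query. If it has one, tameness and the kernel condition give $N_j(\Lambda\theta)\iff l_j\theta\notin K$. ∎

**Lemma 7.** Let $P$ be a finite program with linear heads. Suppose that at most one clause has a local variable, that this clause has only one, and that no other clause has the same head predicate. Then one can compute a tame system whose class of kernels is $\cong$ to the class of supported models of $P$. It has an extra variable only if $P$ has a local variable.

*Proof.* Identify atoms with their codes. For each clause $c$, with head $A$ and list of variables $\mathbf z$, take new predicates $n_c,n_{c,i}$ and the following rules:

- $A\to n_c(\mathbf z)$;
- $n_c(\mathbf z)\to B$ for each positive body literal $B$;
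- $n_c(\mathbf z)\to n_{c,i}(\mathbf z)$ and $n_{c,i}(\mathbf z)\to B$ if the $i$th body literal is $\neg B$.

This system is tame. Read "outside $K$" as "true". The kernel condition then says that a term is true iff it has a false successor. In particular, terms that code no atom are false.

The conditions at the new predicates say that $n_{c,i}(\mathbf z)$ is true iff its literal is true, and that $n_c(\mathbf z)$ is false iff the body of $c$ is true. These values are computable from those of the original atoms. The conditions at the original atoms are then exactly the definition of a supported model. ∎

*Proof of Theorem 1.* Fix a universal oracle register machine. Let $\mathcal U_e$ be the class of oracles $O\subseteq\omega$ with which it does not halt on input $e$. Let $S_e$ be the program with the clauses
$$\mathit{num}(0)\leftarrow,\qquad \mathit{num}(sX)\leftarrow \mathit{num}(X),\qquad \mathit{in}(X)\leftarrow \mathit{num}(X),\mathit{in}(X),$$
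$$h_{\rm stop}(Z,\mathbf R)\leftarrow,\qquad \mathit{bad}(Z)\leftarrow h_0(Z,\bar e,0,\dots,0),\neg \mathit{bad}(Z),$$
together with the following clauses for the machine. For each transition $(i,\rho)\vdash(j,\rho')$, include
$$h_i(sZ,\rho)\leftarrow h_j(Z,\rho').$$
For each oracle instruction $i$ that tests register $a$ and has yes/no exits $j,k$, include
$$h_i(sZ,\mathbf R)\leftarrow \mathit{in}(R_a),h_j(Z,\mathbf R),\qquad h_i(sZ,\mathbf R)\leftarrow\neg \mathit{in}(R_a),h_k(Z,\mathbf R).$$

We determine the supported models of $S_e$. By induction on terms, $\mathit{num}$ holds exactly of the numerals. The predicate $\mathit{in}$ describes an arbitrary set $O$ of numerals. Recursion on the first argument determines all atoms $h_i(\ldots)$, computably from $O$.

If $z=s^nz'$ with $n$ maximal, then $h_0(z,\bar e,0,\dots,0)$ holds iff the machine halts on $e$ within $n$ steps. The condition at $\mathit{bad}(z)$ can be satisfied iff that atom is false, and then $\mathit{bad}(z)$ is false. So the supported models form a class $\cong\mathcal U_e$.

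Obtain $S_e^+$ by adding
$$\mathit{lt}(0,sY)\leftarrow,\qquad \mathit{lt}(sX,sY)\leftarrow \mathit{lt}(X,Y),$$
$$\mathit{more}(X)\leftarrow \mathit{lt}(X,Y),\mathit{in}(Y),\qquad \mathit{bad}'(X)\leftarrow \mathit{num}(X),\neg \mathit{more}(X),\neg \mathit{bad}'(X).$$
The relation $\mathit{lt}$ is uniquely determined and recursive. It agrees with $<$ on numerals and holds only if its first argument is a numeral. The last clause therefore requires exactly that $O$ be infinite. In that case $\mathit{more}$ holds exactly of the numerals, and $\mathit{bad}'$ is empty. So the supported models of $S_e^+$ form a class $\cong\{O\in\mathcal U_e:O\text{ is infinite}\}$.

Code $f\in\omega^\omega$ by the set $O_f$ with characteristic sequence $0^{f(0)}1\,0^{f(1)}1\cdots$. This is a bijection onto the infinite sets, computable in both directions. Given $T$, compute an index $e$ for the procedure that decodes its oracle block by block and halts if the decoded string leaves $T$. The infinite members of $\mathcal U_e$ are exactly the $O_f$ with $f\in[T]$. Apply Lemmas 7 and 6 to $S_e^+$.

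If a recursive bound $g$ is given, let the procedure also halt when more than $g(\sigma)$ consecutive zeros follow the code of $\sigma$. Then $\mathcal U_e=\{O_f:f\in[T]\}$. We use $S_e$, which has no local variables.

In either case $e$ enters only through one numeral on the right side of one rule, and hence through one numeral in the final clause. ∎

## 4. Proof of Theorem 2

If $C$ has a positive body literal, there are no derivations, and $\emptyset$ is the only stable model. If its body is empty, or negates a predicate different from that of the head, the ground instances of the head form the only stable model.

There remains $p(\mathbf t)\leftarrow\neg p(\mathbf u)$, with $p$ of some arity $n$. Its stable models are the complements of the kernels of the digraph $G$ on $H^n$ with edges $\mathbf t\theta\to\mathbf u\theta$. If $|H|=1$, then $G$ is a single loop and has no kernel. Assume $|H|\ge2$.

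A *pattern set* is either empty or of the form $\mathrm{Inst}(\mathbf a)$ for a tuple of terms $\mathbf a$. We use three standard facts about terms; see [10].

- **(P1)** By unification, pattern sets are effectively closed under products, intersections, projections and inverse images under maps given by terms.
- **(P2)** $\mathrm{Inst}(\mathbf a)\subseteq\mathrm{Inst}(\mathbf b)$ iff $\mathbf a$ is an instance of $\mathbf b$. Indeed, $H$ has two terms with different outermost symbols, so any failure of matching survives some ground substitution. Thus equality of pattern sets is decidable, and $\mathrm{Inst}(\mathbf b)$ contains all tuples iff $\mathbf b$ consists of distinct variables.
- **(P3)** A ground tuple lies in only finitely many pattern sets, since it has finitely many generalizations up to renaming.

**Step 1: remove forced vertices.** Put $D_0=H^n$. Let $A_k$ consist of the vertices of $D_k$ with a successor in $D_k$, and put $L_k=D_k\setminus A_k$. Let $D_{k+1}$ consist of the vertices of $A_k$ with no successor in $L_k$.

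A kernel of the induced graph $G[D_k]$ must contain $L_k$ and omit every vertex with a successor in $L_k$. Hence its kernels are exactly the sets $L_k\cup K'$, where $K'$ is a kernel of $G[D_{k+1}]$.

*Claim.* The $D_k$ are pattern sets, computable from $C$ and $k$. If $D_{k+1}\ne\emptyset$, it consists of all vertices of $D_k$ with a successor in $A_k$.

Assume that $D_k$ is a pattern set. If $G[D_k]$ has no edges, then $D_{k+1}=\emptyset$. Otherwise, by (P1), its edges are the ground instances of some $\mathbf a(\mathbf x)\to\mathbf b(\mathbf x,\mathbf y)$, where $\mathbf x$ lists the variables of $\mathbf a$. So $A_k=\mathrm{Inst}(\mathbf a)$, and
$$Z=\{(\mathbf x,\mathbf y):\mathbf b(\mathbf x,\mathbf y)\in A_k\}$$
is a pattern set. A vertex $\mathbf a(\mathbf x)$ lies in $D_{k+1}$ iff the fibre of $Z$ over $\mathbf x$ contains every $\mathbf y$.

If $Z$ is empty, so is $D_{k+1}$. Otherwise write $Z=\mathrm{Inst}(\mathbf g,\mathbf h)$. Each nonempty fibre is the instance set of $\mathbf h$ after the variables of $\mathbf g$ have received ground values. By (P2), it contains every $\mathbf y$ iff $\mathbf h$ consists of distinct variables not occurring in $\mathbf g$. This condition does not depend on the fibre. If it fails, $D_{k+1}=\emptyset$. If it holds, $D_{k+1}=\mathrm{Inst}(\mathbf a(\mathbf g))$, the set of vertices with nonempty fibre. This proves the claim.

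In particular, **a vertex with a loop belongs to every nonempty $D_k$.**

If $\bigcap_kD_k=\emptyset$, the unique kernel is $\bigcup_kL_k$. It is recursive, since every vertex is removed at a finite stage. Otherwise (P3) gives $D_k=D_{k+1}=D\ne\emptyset$ for some $k$, and it remains to study $G[D]$.

**Step 2: the remaining graph.** Use the variables of a pattern for $D$ as coordinates, identifying $D$ with $H^r$. Every vertex has a successor. So, by (P1) and (P2), the edges have the form
$$\mathbf w\to\mathbf b(\mathbf w,\mathbf y),$$
where $\mathbf w$ is a tuple of $r$ distinct variables.

Suppose that $w_i$ does not occur in $\mathbf b$. Vertices differing only in coordinate $i$ then have the same successors. So the kernels are exactly the inverse images of the kernels of the graph obtained by deleting coordinate $i$ on both sides. A loop in that graph lifts to a loop in the original one, by setting $w_i=b_i(\mathbf w,\mathbf y)$.

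After repeating this reduction and discarding unused $y$'s, every variable of $\mathbf w,\mathbf y$ occurs in $\mathbf b$. So $\mathbf b$ is an injective map. There are two cases.

*Case A: $\mathbf b$ is a permutation of $\mathbf w$* (including $r=0$). A tuple with all entries equal has itself as its only successor. There is no kernel, and $G$ has a loop.

*Case B: otherwise.* Total term size strictly increases along every edge, and each vertex has at most one predecessor. The graph is therefore a forest of rooted trees without leaves, and depth is computable. The vertices of even depth form a recursive kernel.

If $\mathbf y$ is empty, each component is a ray and has exactly two kernels. The total number is a finite power of $2$ or $2^{\aleph_0}$. If $\mathbf y$ is nonempty, every vertex has at least two children. Build a kernel level by level: omit all children of a chosen vertex, and choose any nonempty set of children of an omitted vertex. This gives $2^{\aleph_0}$ kernels.

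**Step 3: the decision procedure.** Only Case A has no kernel. If $\mathbf t$ and $\mathbf u$ do not unify, then $G$ has no loop, so a kernel exists. If they unify, a fixed loop vertex lies in every nonempty $D_k$. By (P3), the sequence $D_k$ then becomes constant, possibly empty. Compute until it does. If the final set is empty there is a kernel, and otherwise Step 2 decides the question. ∎

## 5. Proof of Theorem 4

### 5.1. A digraph for the tree

For $v\in\omega$, let $a_v$ be the atom $p(\langle\bar1,\bar v\rangle)$. Choose a recursive sequence $v_0<v_1<\cdots$ along which $\#a_{v_i}$ increases. Enumerate $\omega^{<\omega}$ effectively and without repetition as $\sigma_0,\sigma_1,\dots$, with each string after its proper prefixes. For $\sigma=\sigma_k\in T$, put
$$c_\sigma=v_{3k},\qquad \mathrm{on}_\sigma=v_{3k+1},\qquad \mathrm{off}_\sigma=v_{3k+2}.$$

Define a recursive digraph $G_T$ on $\omega$. Numbers not named above are isolated. For each $\sigma\in T$, include the edges
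$$\mathrm{off}_\sigma\to\mathrm{on}_\sigma,\qquad c_\sigma\to c_\sigma,\qquad c_\sigma\to\mathrm{off}_\sigma.$$
For each $\sigma i\in T$, include
$$c_\sigma\to\mathrm{on}_{\sigma i},\qquad\mathrm{on}_{\sigma i}\to\mathrm{off}_{\sigma i},\qquad\mathrm{on}_{\sigma i}\to\mathrm{off}_\sigma,\qquad\mathrm{on}_{\sigma i}\to\mathrm{on}_{\sigma j}\quad(j<i,\ \sigma j\in T).$$

For a node or path $\xi$ of $T$, let $K_\xi$ consist of the isolated vertices, the $\mathrm{on}_\sigma$ with $\sigma\preceq\xi$, and the $\mathrm{off}_\sigma$ with $\sigma\not\preceq\xi$. Inspection of the edges shows that $K_f$ is a kernel for $f\in[T]$. For a node $\tau$, the set $K_\tau$ satisfies the kernel condition at every vertex except $c_\tau$.

Conversely, let $K$ be a kernel. Exactly one of $\mathrm{on}_\sigma,\mathrm{off}_\sigma$ belongs to $K$. The set $\{\sigma:\mathrm{on}_\sigma\in K\}$ contains the root, is closed under prefixes, and contains no two siblings. The loop forces $c_\sigma\notin K$, so $c_\sigma$ has a successor in $K$. Thus each member of this set has a child in the set. Hence $K=K_f$ for a unique $f\in[T]$, and the correspondence is computable in both directions.

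### 5.2. Two clauses for the digraph

From $T$, compute a register machine that halts on $(v,w)$ iff $v\to w$. Let $Q$ consist of the fact $\mathit{pair}(0,0)$ and the clauses
$$\mathit{pair}(sX,Y)\leftarrow \mathit{pair}(X,Y),\qquad \mathit{pair}(X,sY)\leftarrow \mathit{pair}(X,Y),$$
$$\mathit{run}_0(X,Y,0;X,Y,0,\dots,0)\leftarrow \mathit{pair}(X,Y),$$
$$\mathit{run}_j(X,Y,sZ;\rho')\leftarrow \mathit{run}_i(X,Y,Z;\rho)\qquad\text{for each }(i,\rho)\vdash(j,\rho'),$$
$$q(X)\leftarrow \mathit{run}_{\rm stop}(X,Y,Z;\mathbf R),\neg q(Y).$$
Give $q$ predicate number $1$. The least model of the Horn part is recursive, since a $\mathit{run}$ atom specifies both the input and the number of steps. The supports of $q(\bar v)$ are exactly the sets $\{q(\bar w)\}$ with $v\to w$.

Identify atoms of $Q$ with their codes. List the clauses other than the fact as $h_j\leftarrow b_j,\neg n_j$ for $1\le j\le m$, putting $n_j=0$ when there is no negative literal. Write $I(x,n,y,l)=\langle0,x,n,y,l\rangle$. No such term is the code of an atom. Define
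$$J_{m+1}=\mathit{pair}(0,0),\qquad J_j=I(b_j,n_j,h_j,J_{j+1})\quad(1\le j\le m),$$
$$J_0=I\bigl(I(V_1,V_2,V_3,V_4),\,0,\,V_4,\,J_1\bigr),$$
with fresh variables $V_i$. The program $P_T$ consists of $U$ and the fact $p(J_0)$.

**Lemma 8.** The supports of a ground atom $p(t)$ in $P_T$ are exactly the following:

- $\emptyset$, if $t\in\mathrm{Inst}(J_0)$;
- $\{p(0)\}$, if $t$ is an instance of one of $J_1,\dots,J_m$, or lies in the least model of the Horn part of $Q$;
- the sets $\{p(0),a_w\}$ with $v\to w$, if $p(t)=a_v$.

Other atoms, including $p(0)$, have no support.

*Proof.* The clause $U$ derives $p(y)$ from $p(I(x,n,y,l))$ and $p(x)$, adding $p(n)$ to the support. With an instance of $J_0$ as first premise, it extracts the last component of any derived $I$-term. This yields all instances of $J_1,\dots,J_{m+1}$, with support $\{p(0)\}$. With an instance of $J_j$, $1\le j\le m$, as first premise, it applies the $j$th clause of $Q$. So all the listed supports occur.

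For the converse, use induction on derivations. The first premise of an application of $U$ is an $I$-term, so it is an instance of some $J_j$ with $j\le m$. If $j=0$, the second premise is also an $I$-term. It is then an instance of some $J_i$ with $i\le m$, and the conclusion is an instance of $J_{i+1}$ with support $\{p(0)\}$. If $j\ge1$, the second premise is a Horn atom of $Q$, and the step applies the $j$th clause of $Q$ to it. Again the result is on the list. ∎

Let $M^0$ be the recursive set of atoms in the first two cases. By Lemma 8, the stable models are exactly the sets $M^0\cup\{a_v:v\notin K\}$, where $K$ is a kernel of $G_T$. This proves part 1.

Every atom other than the $a_{c_\sigma}$ has a finite, computable list of supports. The supports of $a_{c_\sigma}$ are pairwise incomparable. They correspond to $c_\sigma$, to $\mathrm{off}_\sigma$, and to the children of $\sigma$. So there are finitely many iff $\sigma$ has finitely many children. Their list can be computed from a bound on those children, and conversely. Since $\sigma\mapsto a_{c_\sigma}$ is computable and injective, with recursive range, parts 2–5 follow.

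### 5.3. Decidability

For a node or path $\xi$, put $M_\xi=M^0\cup\{a_v:v\notin K_\xi\}$. Given $b$, let
$$F_b=\{\sigma\in T:\#a_{c_\sigma}\le b\}.$$
This set is finite, computable from $b$, and closed under prefixes. Call $\tau\in T\setminus F_b$ a *frontier node* if all its proper prefixes lie in $F_b$. Every path extends exactly one frontier node. For a frontier node $\tau$ we have three facts.

1. *The $b$-record $\rho_b(\tau)$ of $M_\tau$ exists and is computable from $b$ and $\tau$.* The kernel condition fails only at $c_\tau$, and $\#a_{c_\tau}>b$. So each required scheme exists, and it can be found by search.

2. *If a path $f$ extends $\tau$, then $M_f$ has $b$-record $\rho_b(\tau)$.* Atoms numbered at most $b$, and atoms in their supports, involve only nodes $\sigma$ that lie in $F_b$ or are children of such nodes. All proper prefixes of such a $\sigma$ lie in $F_b$. Hence $\sigma\prec f$ iff $\sigma\preceq\tau$.

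3. *The node $\tau$ can be read from $b$ and $\rho_b(\tau)$.* Start at the root. While the current node $\sigma$ lies in $F_b$, the recorded scheme for $a_{c_\sigma}$ has support $\{p(0),a_{\mathrm{on}_{\sigma i}}\}$, where $\sigma i\preceq\tau$. Move to $\sigma i$.

Suppose that $T$ is decidable. Given a proposed record, try to read a frontier node $\tau$ from it by fact 3. Accept iff this succeeds, the record equals $\rho_b(\tau)$, and $\tau\in\mathrm{Ext}(T)$. This is correct by fact 2.

Suppose instead that $P_T$ is decidable. Given $\tau=\sigma i\in T$, put $b=\#a_{c_\sigma}$. Then $\tau$ is a frontier node, and $b$ is the largest number of an atom listed in $\rho_b(\tau)$. By facts 2 and 3, this list is the record of a stable model iff $\tau\in\mathrm{Ext}(T)$. This decides $\mathrm{Ext}(T)$ at all nodes but the root, so $\mathrm{Ext}(T)$ is recursive. Part 6 follows. ∎

## 6. Proof of Theorem 5

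Part (c) holds because a Horn program has exactly one stable model.

If $H$ is finite, every finite program has recursive FS. So assume that $H$ is infinite. For a finite set $B$ of atoms, let $B^\circ$ be the set of its ground members. Every ground instance of $B$ contains $B^\circ$. For each finite set $W$ of ground atoms, some ground instance $B'$ satisfies $B'\cap W=B^\circ\cap W$: replace all variables by a term that does not occur in $W$. In particular, $B^\circ$ is the intersection of the ground instances of $B$.

Suppose that the supports of an atom $a$ are the ground instances of finite sets $B_i$, $i\in I$. Then:

> $(*)$ The atom $a$ has finitely many minimal supports iff there is a finite family $\mathcal F$ of supports of $a$ such that every $B_i^\circ$ contains a member of $\mathcal F$.

Given $\mathcal F$, every support contains a member of $\mathcal F$, so all minimal supports belong to $\mathcal F$. Conversely, let $\mathcal F$ be the family of minimal supports and put $W=\bigcup\mathcal F$. The instance $B_i'$ chosen above contains a member of $\mathcal F$, and that member lies in $B_i'\cap W\subseteq B_i^\circ$.

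### Part (a)

For a single clause, FS implies recursive FS. If the clause has a positive body literal, there are no supports at all. Otherwise, the supports of an atom $a$ matching the head are the ground instances of one set $B$, computable from $a$. By $(*)$, FS forces $B^\circ$ to be the unique minimal support.

However, the recursive tree
$$\{0^e:e\in\omega\}\ \cup\ \{0^e{}^\frown(k+1):\text{machine $e$ halts on empty input in exactly $k$ steps}\}$$
is bounded and not recursively bounded.

### Part (b)

Boundedness of primitive recursive trees is $\Pi^0_3$-complete ([3]; also [1, Theorem 2.5(d)]). So it suffices to show that $\emptyset''$ decides FS for programs with at most one positive body literal.

Let $r$ be the clause containing that literal. Every derivation is a chain of $n$ instances of $r$ followed by an instance of a clause $\beta$ without positive body literals. If there is no such $r$, only $n=0$ occurs.

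By unification we can decide whether such chains exist for given $\beta,n$. If they do, we can compute an atom $q_{\beta,n}$ and a finite set $B_{\beta,n}$ whose joint ground instances are exactly their conclusions and supports. Let $Q_{\beta,n}$ be the pattern set of conclusions. For $a\in Q_{\beta,n}$, let $\Gamma_{\beta,n}(a)$ be the ground part of $B_{\beta,n}$ after $q_{\beta,n}$ is matched to $a$. These are the sets $B_i^\circ$ in $(*)$.

Fix $\beta$ and omit it from the notation. The set $Q_n$ determines $Q_{n+1}$. Ask $\emptyset'$ whether this sequence repeats. If it does not, (P3) shows that each atom lies in only finitely many $Q_n$.

If it repeats, find $N$ and $\pi\ge1$ with $Q_{n+\pi}=Q_n$ for all $n\ge N$. Fix $n$ with $N\le n<N+\pi$ and $Q_n\ne\emptyset$. Write $q_n=q(\mathbf w)$ and $B_n=B_n(\mathbf w,\mathbf z)$, where $\mathbf w$ lists the variables of $q_n$.

Consider chains of $\pi$ instances of $r$ with both ends in $Q_n$. Every member of $Q_n$ is the conclusion of one. By (P2), their most general form is therefore
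$$q(\mathbf w)\leftarrow q(\mathbf b(\mathbf w,\mathbf y)),\ \neg\Delta(\mathbf w,\mathbf y),$$
where $\Delta$ is a finite set of atoms. Put $\mathbf w_0=\mathbf w$ and $\mathbf w_{i+1}=\mathbf b(\mathbf w_i,\mathbf y_i)$, with fresh variables $\mathbf y_i$. We may then take
$$B_{n+k\pi}=\bigcup_{i<k}\Delta(\mathbf w_i,\mathbf y_i)\ \cup\ B_n(\mathbf w_k,\mathbf z).\tag{7}$$

The first union increases with $k$. For an atom $c\in B_n$, put $c_k=c(\mathbf w_k,\mathbf z)$. Up to renaming variables outside $\mathbf w$, the atom $c_{k+1}$ arises from $c_k$ by substituting $\mathbf b(\mathbf w,\mathbf y)$ for $\mathbf w$, with $\mathbf y$ fresh. Hence one of three things happens:

- a variable outside $\mathbf w$ appears in some $c_k$, and then in all later ones;
- only variables from $\mathbf w$ appear and the sequence never repeats, so its sizes tend to infinity;
- only variables from $\mathbf w$ appear and the sequence is eventually periodic.

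The last case is witnessed by a repetition, so $\emptyset'$ can recognize it and find a period. In the first two cases, once $\mathbf w$ has ground values, $c_k$ equals any given ground atom for only finitely many $k$.

We can thus divide all sufficiently large $k$ into finitely many arithmetic progressions, independent of $a$, on each of which all the periodic $c_k$ are constant. By (7), for $a\in Q_n$ the sets $\Gamma_{n+k\pi}(a)$ converge pointwise along each progression. The limit consists of those constant atoms and the ground members of the increasing union, after matching to $a$. It is recursively enumerable, uniformly in $a$.

Do this for all $\beta$ and all relevant $n$. We claim that $a$ has finitely many minimal supports iff every $\Gamma_{\beta,n}(a)$, and each of its finitely many limit sets, contains a support of $a$.

For necessity, take $\mathcal F$ from $(*)$. Along each progression, some member of $\mathcal F$ is contained in infinitely many terms, and hence in the limit. For sufficiency, a support contained in a limit is finite, so it is contained in all but finitely many terms of that progression. Only finitely many sets $\Gamma_{\beta,n}(a)$ remain, and each contains a support. So $(*)$ applies.

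That a given recursively enumerable set contains a support of $a$ is a $\Sigma^0_1$ statement. Given the finite information obtained from $\emptyset'$, FS is therefore a $\Pi^0_2$ statement, and $\emptyset''$ decides it. ∎
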